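\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1.}}
\newcommand{\ar}{\mathit{AR}}
\newcommand{\iar}{\mathit{IAR}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\seg}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\title{The Minimum Beacon Path Problem\\ Is NP-Complete in Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{beacon} in a polygon pulls a point robot towards itself. The robot moves straight when it can, slides along the boundary when it cannot, and may get stuck. A \emph{beacon path} from $s$ to $t$ is a sequence of beacons that, switched on one after another, bring the robot from $s$ to $t$.

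Finding a path with the fewest beacons is the shortest path problem of this model. An approximation scheme has been known since 2013, but the complexity of the exact problem has remained open. Its counterpart for visibility, the minimum-link path problem, is solvable in polynomial time even in polygons with holes.

We prove that the minimum beacon path problem is NP-complete already in simple polygons, and that an additive error of $n^{1-\eps}$ is NP-hard to achieve in a simple $n$-gon. We also give an exact algorithm, for polygons with holes, that runs in time $\min\{\Phi,n^{O(k)}\}$ times a polynomial in the input length, where $k$ is the optimum and $\Phi$ is the spread of the vertices. Under the Exponential Time Hypothesis, neither term can be replaced by $\Phi^{o(1)}$ or $n^{o(k)}$, and $(1+\eps)$-approximation requires an exponent linear in $1/\eps$.
\end{abstract}

\section{Introduction}

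Greedy forwarding in a sensor network passes a message to the neighbor nearest to its destination. It needs no routing tables, but an obstacle can trap the message. A simple remedy is to attach a list of waypoints to the message and to forward it greedily to each of them in turn. One then wants the list to be as short as possible.

The beacon model of Biro et al.~\cite{BGIKM} is the geometric form of this setting. A \emph{beacon} $b$ in a polygon $P$ draws a point $p$ straight towards itself. When the boundary is in the way, $p$ slides along it for as long as this brings it closer to $b$. If $p$ arrives at $b$, then $b$ \emph{attracts} $p$. The points attracted by $b$ form its \emph{attraction region} $\ar(b)$, and the beacons that attract $p$ form its \emph{inverse attraction region} $\iar(p)$. A \emph{beacon path with $k$ beacons} from $s$ to $t$ is a sequence $s=b_0,b_1,\dots,b_k,b_{k+1}=t$ of points of $P$ in which $b_{i+1}$ attracts $b_i$ for every $i$. The \emph{minimum beacon path problem} asks to minimize $k$.

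In 2013, Biro, Iwerks, Kostitsyna and Mitchell~\cite{BIKM} solved the problem when the beacons must come from a given finite set. For unrestricted beacons they obtained a $2$-approximation and a polynomial-time approximation scheme. As far as we know, neither an exact polynomial-time algorithm nor a hardness proof has been found since, with or without holes. For simple polygons there was reason to expect an algorithm. If attraction is replaced by visibility, linear time suffices~\cite{Suri}. Moreover, Kostitsyna, Kouhestani, Langerman and Rappaport~\cite{KKLR} proved that $\iar(p)$, the set of points reachable in one step, has linear complexity and can be built in optimal $O(n\log n)$ time.

We show that the minimum beacon path problem is NP-complete even in simple polygons (Theorem~\ref{thm:main}). The linear bound of~\cite{KKLR} fails as soon as the step is repeated: the set of points reachable in $j$ steps can have $(\Omega(n/j))^j$ components (Corollary~\ref{cor:components}). It is also NP-hard to come within an additive error of $n^{1-\eps}$ of the optimum (Theorem~\ref{thm:additive}). Under the Exponential Time Hypothesis (ETH), no approximation scheme has an exponent $o(1/\eps)$ (Theorem~\ref{thm:eth}).

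We then determine what makes an instance hard. Let $L$ be the length of the input in bits. Let $\Phi$ be the \emph{spread} of $P$, the ratio between the largest and the smallest distance between two vertices. We compute a minimum beacon path, in polygons with holes as well, in time
\[
\min\{\Phi,\;n^{O(k)}\}\cdot L^{O(1)}
\]
(Theorem~\ref{thm:algorithm}). Thus the problem is polynomial whenever the spread is, for example when the vertices lie on a grid of polynomial size. Under ETH, both terms of the minimum are optimal up to constant factors in their exponents.

Both directions rest on one feature of attraction. A point that has to start out through a narrow gap confines its beacon to a thin wedge, but the beacon need not be visible through the gap. The wedge runs on through the walls and can meet many separate parts of a simple polygon. The reduction uses these parts as choices in an instance of \textsc{Subset Sum}. The algorithm uses the fact that the interval of directions describing such a wedge has relative length $\Omega(1/\Phi)$, so that few such intervals can be disjoint.

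\subsection*{Related work}

Biro et al.~\cite{BGIKM,BGIKM2} bounded the number of beacons needed for routing and for coverage in the worst case. Tight bounds for orthogonal polygons are due to Bae et al.~\cite{BSV} and Shermer~\cite{Shermer}, and Cleve and Mulzer~\cite{CM} treated three dimensions. Biro~\cite{Biro} proved that it is NP-hard to find a smallest set of beacons that serves all pairs of points, all targets of one source, or all sources of one target. These covering problems differ from routing a single pair.\footnote{The single-pair problem is occasionally quoted as NP-hard with reference to these results, for instance in~\cite{Abel}. See~\cite[Section~1.1]{CM} for the variants that they cover.} Line arrangements that fix the combinatorial type of a trajectory appear in~\cite{BIKM,KRS}, and we use one as well. A polynomial bound for every fixed $k$ underlies the scheme of~\cite{BIKM}; the new part of our running time is the bound in terms of the spread.

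Minimum-link paths can be found in polynomial time among holes~\cite{MRW}. Kostitsyna, L\"offler, Polishchuk and Staals~\cite{KLPS} proved that the problem becomes NP-hard if all bends must lie on the boundary. From their proof we take the idea of storing a partial sum in a coordinate and updating it by projection through slits. Their choices are made between parallel slits, which require holes, and in simple polygons their problem is polynomial~\cite{ADIY}. Our bounds on bit lengths follow the pattern of those for link paths~\cite{KS,KLPS}.

\section{Preliminaries}\label{sec:prelim}

A \emph{polygon} $P$ is a compact connected region bounded by pairwise disjoint simple polygonal cycles. It is \emph{simple} if there is only one cycle. All input coordinates are rational, and running times count bit operations. The supporting line of an edge has an inner and an outer side, the inner one being the side on which $P$ lies locally.

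Fix a beacon $b$. At a position $p\neq b$ the following moves are \emph{admissible}:
\begin{itemize}
\item a \emph{pull} straight towards $b$, if an initial part of $\seg{pb}$ lies in $P$;
\item a \emph{slide} along an edge $e\ni p$ in a direction that decreases the distance to $b$, if $b$ is strictly on the outer side of $e$.
\end{itemize}
A \emph{trajectory} follows admissible moves until none is left. Away from the vertices, at most one move is admissible. At a reflex vertex there may be two. We allow both, and say that $b$ attracts $p$ if some trajectory from $p$ ends at $b$. This makes precise the convention of~\cite{KKLR} that attraction regions are closed. Our lower bounds hold for every rule of choosing between the two moves, since they use only the following properties.
\begin{enumerate}
\item[(T1)] The distance to $b$ decreases along a trajectory.
\item[(T2)] Away from the vertices, a trajectory moves straight towards $b$ whenever it can.
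\item[(T3)] A trajectory does not stop at $p\ne b$ if $P$ contains a segment that starts at $p$ and makes an angle less than $\pi/2$ with $\seg{pb}$.
\end{enumerate}
For (T3), suppose that the pull is not admissible. Among the directions that point into $P$, the one closest to the direction of $b$ runs along an edge with $b$ strictly on its outer side, and so gives a slide.

Between consecutive vertices a trajectory makes at most one pull and one slide. Hence attraction between two rational points can be decided in polynomial time by a graph search on the vertices. A beacon attracts every point that it sees, itself included. The bends of a geodesic therefore form a beacon path, and the optimum is at most $n$.

\section{The structure of the attraction relation}\label{sec:structure}

In this section we show that attraction, restricted to two cells of a fixed arrangement, amounts to crossing one of a few segments.

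Scale the input so that all coordinates are integers. Let $\Delta$ be the longer side of the bounding box of $P$. On the vertical line through each vertex, place two \emph{auxiliary points}, at distance $\Delta$ above and below the box. Let $V$ consist of the vertices and the auxiliary points. Let $N\ge2$ bound the absolute values of the coordinates of $V\cup\{s,t\}$, so that $\log N=O(L)$. The arrangement $\A$ contains
\begin{enumerate}
\item the line through any two points of $V$, and
\item the perpendicular to each edge of $P$ at each of its endpoints.
\end{enumerate}
A \emph{cell} is a relatively open face of $\A$, of any dimension, that is contained in $P$. There are $O(n^4)$ cells. They are convex and they partition $P$.

Call a vertex \emph{good} for $b$ if $b$ attracts it. Call an edge \emph{good} for $b$ if $b$ is strictly on its outer side and attracts the points of its relative interior. These points either all slide to the same endpoint or all get stuck.

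\begin{lemma}\label{lem:good}
All beacons in one cell have the same good vertices and the same good edges.
\end{lemma}
\begin{proof}
The moves admissible at a vertex $v$ depend only on the position of $b$ relative to the edges at $v$ and their perpendiculars at $v$. The segment $\seg{vb}$ meets the same vertices and edges, in the same order, for all $b$ in the cell. Whether a slide along an edge reaches an endpoint depends only on the position of $b$ relative to the perpendicular at that endpoint. So each move from $v$ has the same result throughout the cell: the trajectory next reaches a certain vertex, or reaches $b$, or gets stuck. This determines the good vertices, and hence the good edges.
\end{proof}

\subsection*{Portals}

Let $\sigma=\seg{vv'}$ be an oriented segment and $d=v'-v$. For a point $z$ off the line of $\sigma$, put
\[
f(z)=\det(d,z-v),\qquad \alpha(z)=\frac{\ip{d}{z-v}}{f(z)},\qquad \beta(z)=\frac{\ip{d}{z-v'}}{f(z)}.
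\]
Let $I_\sigma(z)$ be the closed interval with endpoints $\alpha(z)$ and $\beta(z)$. It parametrizes the directions of the lines through $z$ that meet $\sigma$. Note that $\alpha-\beta=|d|^2/f$. The map $z\mapsto(\alpha(z),\beta(z))$ is projective, so on either side of the line of $\sigma$ it is a homeomorphism that preserves convexity.

\begin{lemma}\label{lem:interval}
Let $f(p)>0>f(b)$. Then $\seg{pb}$ meets $\sigma$ if and only if $\alpha(p)\ge\alpha(b)$ and $\beta(p)\le\beta(b)$, that is, if and only if $I_\sigma(p)\cap I_\sigma(b)\neq\emptyset$. It meets the relative interior of $\sigma$ if and only if both inequalities are strict.
\end{lemma}
\begin{proof}
The segment meets the line of $\sigma$ at $z=(f(p)b-f(b)p)/(f(p)-f(b))$. Substitution shows that $\ip{d}{z-v}$ is a positive multiple of $\alpha(p)-\alpha(b)$, and that $\ip{d}{z-v'}$ is a positive multiple of $\beta(p)-\beta(b)$. Finally, $I_\sigma(p)=[\beta(p),\alpha(p)]$ and $I_\sigma(b)=[\alpha(b),\beta(b)]$.
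\end{proof}

\begin{lemma}\label{lem:portal}
For any two cells $C'$ and $C$, we can establish in polynomial time one of the following.
\begin{enumerate}
\item[(a)] Every point of $C$ attracts every point of $C'$.
\item[(b)] There is a set $\Pi(C',C)$ of $O(n)$ segments, called \emph{portals}, such that $b\in C$ attracts $p\in C'$ if and only if $\seg{pb}$ meets a portal. Each portal has its endpoints in $V$, has length at least $\Delta/\Phi$, and satisfies $f>0$ on $C'$ and $f<0$ on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(p,b)\in C'\times C$ \emph{successful} if $b$ attracts $p$. If all pairs have the same outcome, then either (a) holds or (b) holds without portals, and testing one pair tells which.

\case{1} The cells are equal, or both are single points, or $C'$ is a vertex of $P$, or both cells lie on one line of $\A$. Then all pairs have the same outcome. This is clear in the first two situations and follows from Lemma~\ref{lem:good} in the third. In the fourth, $\seg{pb}$ passes through the same cells in the same order for all pairs. So the trajectory from $p$ always first reaches $b$, or always the same vertex, or always slides on the same edge, and Lemma~\ref{lem:good} applies.

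\case{2} None of the above holds. Then $p$ is not a vertex and the line $pb$ is never a line of $\A$. In particular, it contains at most one point of $V$. Call a pair \emph{regular} if the open segment $pb$ contains no vertex. An edge \emph{blocks} a pair if it meets $\seg{pb}$ and has $b$ strictly on its outer side. A regular pair is successful exactly if no edge blocks it or the first blocking edge is good. When $p$ and $b$ move within their cells, their positions relative to the line of every edge stay the same. So the blocking edges and their order can change only when the open segment passes over a vertex. Hence the outcome is constant on every connected set of regular pairs.

Let $V'$ consist of the points of $V$ whose $x$-coordinate lies strictly between those of $p$ and $b$. This set is the same for all pairs. A vertex on the open segment $pb$ belongs to $V'$, because the vertical line through a vertex is in $\A$. So if $V'$ is empty, all pairs are regular and we are done.

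Otherwise, sort $V'$ by the slope of the line to $p$, and keep one point for each slope. The resulting sequence $v_1,\dots,v_r$ can be taken the same for all $p\in C'$. Because of the auxiliary points, the slope of $pb$ lies strictly between those of $pv_1$ and $pv_r$. The segment $\sigma_j=\seg{v_jv_{j+1}}$ lies in the open vertical strip between $p$ and $b$. It therefore meets $\seg{pb}$ exactly if the slope of $pb$ lies in the closed range between those of $pv_j$ and $pv_{j+1}$.

Let $\Omega_j$ be the set of pairs for which $\seg{pb}$ meets the relative interior of $\sigma_j$. These sets partition the regular pairs. If $\Omega_j\neq\emptyset$, the line of $\sigma_j$ strictly separates the two cells, and we orient $\sigma_j$ so that $f>0$ on $C'$. By Lemma~\ref{lem:interval}, $\Omega_j$ is convex in the coordinates $(\alpha(p),\beta(p),\alpha(b),\beta(b))$. So the outcome is constant on $\Omega_j$, and a pair to test can be found by linear programming. We make $\sigma_j$ a portal if $\Omega_j$ is nonempty and successful. A portal meets the bounding box. Its length is thus at least $\Delta$ if it has an auxiliary endpoint, and at least $\Delta/\Phi$ otherwise.

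This proves (b) for regular pairs. Now let $\seg{pb}$ pass through the vertex $v=v_j$, so that it meets exactly $\sigma_{j-1}$ and $\sigma_j$. One of the two cells has positive dimension, and such a cell is not contained in the line $pb$. Hence there are pairs of both $\Omega_{j-1}$ and $\Omega_j$ arbitrarily close to $(p,b)$; their segments pass on the two sides of $v$. We must show that $(p,b)$ is successful if and only if the nearby pairs on at least one side are.

If an edge blocks $(p,b)$ before $v$, all nearby pairs have the same outcome as $(p,b)$. Otherwise $(p,b)$ is successful exactly if $v$ is good. No edge at $v$ is parallel or perpendicular to the line $pb$, as this line is not in $\A$. Consider one of its sides.
\begin{itemize}
\item If no edge at $v$ lies on this side, then the pull at $v$ is admissible. Nearby pairs on this side have the same outcome as that pull.
\item Otherwise, nearby pairs on this side are first blocked by an edge $e$ at $v$. If the distance to $b$ decreases along $e$ away from $v$, then the slide along $e$ is admissible at $v$, and nearby pairs have the same outcome as that slide. If it increases, nearby trajectories slide to $v$.
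\end{itemize}
In each case, success on this side implies that $v$ is good. Conversely, every move admissible at $v$ occurs in this list for one of the two sides. A pull requires both edges to lie on the same side. A slide along $e$ requires $b$ to be strictly on the outer side of $e$, which makes $e$ the first edge met on its side. So if $v$ is good, one side is successful.
\end{proof}

\section{The complexity of iterated attraction regions}\label{sec:complexity}

Let $R_0=\{t\}$ and $R_{i+1}=\bigcup_{b\in R_i}\ar(b)$. Then $k$ beacons suffice if and only if $s\in R_{k+1}$. We represent $R_i$ as the union of a family $\Y_i$ of possibly overlapping \emph{pieces}. A piece is a convex subset of one cell, given by strict and non-strict linear inequalities.

Start with $\Y_0=\{\{t\}\}$. For a piece $Y$, the set $I_\sigma(Y)=\bigcup_{b\in Y}I_\sigma(b)$ is an interval, each end of which is open, closed or infinite. The family $\Y_{i+1}$ is obtained by applying two rules to every cell $C'$.
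\begin{enumerate}
\item If some piece of $\Y_i$ lies in a cell $C$ for which Lemma~\ref{lem:portal} gives (a), output $C'$.
\item For every oriented segment $\sigma$ with endpoints in $V$, let $U(C',\sigma)$ be the union of the intervals $I_\sigma(Y)$, over all $Y\in\Y_i$ whose cell $C$ has $\sigma\in\Pi(C',C)$. For every maximal interval $\Lambda$ of $U(C',\sigma)$, output the set $\{p\in C': I_\sigma(p)\cap\Lambda\neq\emptyset\}$ if it is nonempty.
\end{enumerate}
If $\Lambda$ has endpoints $a<a'$, the set in Rule~2 is
\begin{equation}\label{eq:piece}
\{p\in C' : \alpha(p)\ge a,\ \beta(p)\le a'\},
\end{equation}
where an inequality is strict if its endpoint is not in $\Lambda$, and is omitted if that endpoint is infinite. Since $f>0$ on $C'$, this is a piece. By Lemmas~\ref{lem:interval} and~\ref{lem:portal}, the union of $\Y_{i+1}$ is $R_{i+1}$.

\begin{lemma}\label{lem:bits}
The finite interval endpoints used to build $\Y_i$ are quotients of integers of absolute value $N^{O(i+1)}$. The vertices of the closures of its pieces have integer homogeneous coordinates of absolute value $N^{O(i+1)}$.
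\end{lemma}
\begin{proof}
Suppose that the vertices in $\Y_i$ have homogeneous coordinates bounded by $B$. The endpoints of $I_\sigma(Y)$ are $\inf_Y\alpha$ and $\sup_Y\beta$. Both functions are quotients of affine functions, and the denominator $f$ does not change sign on the closure of $Y$. So a finite infimum or supremum is the value at a vertex of the closure with $f\neq0$. Its numerator and denominator are thus bounded by $BN^{O(1)}$.

The two new lines that bound~\eqref{eq:piece} are $\ip{d}{z-v}=af(z)$ and $\ip{d}{z-v'}=a'f(z)$. At a common point, $|d|^2=(a-a')f(z)$, so $f(z)<0$. They therefore do not meet in the closure of $C'$. Hence every new vertex is the intersection of a line of $\A$ with another line of $\A$ or with one new line, and its homogeneous coordinates are bounded by $BN^{O(1)}$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:count}
Each set $U(C',\sigma)$ used to build $\Y_i$ has $O(\Phi\, i\log N)$ maximal intervals.
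\end{lemma}
\begin{proof}
Give the real line the measure $dy/(1+|y|)$. Let $b$ be a point of $P$ off the line of a portal $\sigma$. Both endpoints of $\sigma$ are within distance $4\Delta$ of $b$. So $|f(b)|$ and the numerators of $\alpha(b)$ and $\beta(b)$ are at most $4\Delta|d|$ in absolute value. Every $y\in I_\sigma(b)$ then satisfies $1+|y|\le 8\Delta|d|/|f(b)|$. The length of $I_\sigma(b)$ is $|d|^2/|f(b)|$, so its measure is at least $|d|/(8\Delta)\ge1/(8\Phi)$.

Every maximal interval contains such an interval $I_\sigma(b)$, and at most two maximal intervals are unbounded. By Lemma~\ref{lem:bits}, the others lie in $[-B,B]$ for some $B=N^{O(i)}$. This range has measure $2\ln(1+B)=O(i\log N)$.
\end{proof}

There are $O(n^6)$ pairs $(C',\sigma)$, and each of them gives at most $|\Y_i|$ pieces of $\Y_{i+1}$. Together with Lemma~\ref{lem:count}, this proves the following.

\begin{theorem}\label{thm:pieces}
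For $i\geq1$, the family $\Y_i$ has at most $\min\{n^{O(i)},\,O(\Phi\, n^6\, i\log N)\}$ pieces.
\end{theorem}

\section{Computing a minimum beacon path}\label{sec:algorithm}

Algorithm~\ref{alg:main} builds the regions $R_i$ until they reach $s$, and then walks back to $t$. The walk needs some care, because a careless choice of beacons could double their bit length in every step.

\begin{algorithm}[ht]
\caption{Minimum beacon path.}\label{alg:main}
\begin{algorithmic}[1]
\STATE Build $\A$ and apply Lemma~\ref{lem:portal} to all pairs of cells.
\STATE Compute $\Y_1,\Y_2,\dots$ by Rules 1 and 2, until a piece of some $\Y_{k+1}$ contains $s$.
\STATE $b_0\leftarrow s$
\FOR{$i=0,\dots,k$}
\STATE Choose $b_{i+1}\in R_{k-i}$ that attracts $b_i$, as in Lemma~\ref{lem:extract}.
\ENDFOR
\RETURN $b_1,\dots,b_k$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:extract}
Let $p\in R_{i+1}$ have integer homogeneous coordinates bounded by $B$. Then some $b\in R_i$ with integer homogeneous coordinates bounded by $BN^{O(i+1)}$ attracts $p$. It can be found with polynomial work per piece of $\Y_i$.
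\end{lemma}
\begin{proof}
By Lemma~\ref{lem:portal}, there is a piece $Y\in\Y_i$ such that either all of $Y$ attracts $p$, or the set $Y'=\{b\in Y:\seg{pb}\cap\sigma\ne\emptyset\}$ is nonempty for a portal $\sigma=\seg{vv'}$ of the two cells. In the first case put $Y'=Y$. In the second, $Y'$ is cut out of $Y$ by the lines $pv$ and $pv'$, which meet at $p$, outside the closure of $Y$. In both cases, the closure of $Y'$ has $N^{O(1)}$ vertices, with homogeneous coordinates bounded by $BN^{O(i+1)}$. Add their coordinate vectors, taken with positive last coordinate. The sum represents a point in the relative interior of $Y'$.
\end{proof}

\begin{theorem}\label{thm:algorithm}
In a polygon, possibly with holes, a minimum beacon path can be computed in time $\min\{\Phi,n^{O(k)}\}\cdot L^{O(1)}$, where $k$ is its number of beacons. Deciding whether a given number of beacons suffices is in NP.
\end{theorem}
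\begin{proof}
There are $k+1\le n+1$ rounds. By Lemma~\ref{lem:bits}, all numbers have polynomial length. Each interval $I_\sigma(Y)$ is computed from the vertices of $Y$, with a linear feasibility test to decide whether an endpoint belongs to it. The unions are formed by sorting. So the work per piece is polynomial in $L$, and Theorem~\ref{thm:pieces} gives the running time. By Lemma~\ref{lem:extract}, the beacons have $O(n^2\log N)$ bits each. They form a certificate that can be checked in polynomial time.
\end{proof}

For comparison with the lower bounds, we note that the same routine gives the approximation scheme of Biro et al.~\cite{BIKM} with running time $n^{O(1/\eps)}L^{O(1)}$. Let $\ell=\lceil1/\eps\rceil$, and form a graph whose nodes are the cells, $\{s\}$ and $\{t\}$. Add an arc of weight $j+1$ from one node to another if some point of the first can be routed to some point of the second in $j\le\ell$ steps. The arcs are found by running $\ell$ rounds with each node as $R_0$. Consecutive arcs can be joined by one step inside a cell, so a path of weight $\omega$ from $\{s\}$ to $\{t\}$ gives $\omega-2$ beacons. Cutting an optimal path into blocks of $\ell$ steps shows that the lightest path has $\omega-2\le k+\lfloor k/\ell\rfloor$.

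\section{Lower bounds}\label{sec:lower}

We reduce from the following problem, which we call \textsc{Row Sum}. Given integers $a_{ij}$ for $1\le i\le k$ and $1\le j\le m$, decide whether one can pick an entry from each row so that the sum is zero. It is NP-hard for $m=2$. Indeed, turn each number $a$ of a \textsc{Subset Sum} instance~\cite{Karp} into the row $(0,a)$, and subtract the target from both entries of the first row.

Our polygon is a long thin corridor with small rooms hanging from it. The rooms straddle the $x$-axis and are grouped into \emph{layers}, one for each row. A \emph{gate} in each layer prevents the robot from skipping that layer. A \emph{filter} on the way into a room forces the beacon to lie at the back wall, where its height encodes a partial sum. The robot leaves the room through a \emph{pinhole}, and the height of the pinhole adds one entry to the sum.

\subsection*{The construction}

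Add rows $0$ and $k+1$, both filled with zeros. In this section $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants, and $c_0$ is a sufficiently large absolute integer constant. Put
\begin{gather*}
W=1+\sum_i\max_j|a_{ij}|,\qquad M=c_0kmW,\qquad \rho=1/M,\qquad D=M^2,\\
\lambda_i=(-D)^{i-k-2},\qquad \kappa=D^{-k-3},\qquad w=\kappa^2/D^3 .
\end{gather*}
Here $\lambda_i$ is the unit of height in layer $i$, and $w$ is the half-width of the corridors. For $0\le i\le k+1$ we have $|\lambda_i|\ge D\kappa$ and $W|\lambda_i|\le\rho/c_0$.

For $0\le i\le k+1$ and $1\le j\le m$, \emph{module} $(i,j)$ of layer $i$ has its origin at $(X_{ij},0)$, where $X_{ij}=2Di+1000j$. Let
\[
h=h_{ij}=\frac{\lambda_{i+1}a_{ij}}{D+1},\qquad\text{so that}\qquad |h|\le W|\lambda_i|.
\]
Relative to its origin, the module has the points
\[
T=(-1,20),\quad J=(6+\rho,4),\quad F=(5+\rho,5),\quad E=(3,h),\quad H=(2,h);
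\]
see Figure~\ref{fig:module}. Its \emph{branch} is the path $JFEH$, and $H$ is its \emph{pinhole}. Its \emph{room} is the solid quadrilateral with vertices
\[
H,\quad (3-\rho,3),\quad(-1-\rho,-1),\quad(3,-1).
\]
The \emph{gate} of layer $i$ is the edge from $G_i=(2Di+\rho,20)$ to $G_i'=(2Di,10)$. The \emph{spine} is the polygonal path that, for $i=0,\dots,k+1$ in turn, passes through
\[
G_i,\ G_i',\ T_{i1},\ J_{i1},\ T_{i2},\ J_{i2},\ \dots,\ T_{im},\ J_{im}.
\]
We call the edges of the spine and of the branches \emph{wires}. Let $K$ be the union of all wires and rooms, let $Q=[-w,w]^2$, and let $P$ be the Minkowski sum $K+Q$. Finally, $s=(X_{0,1},0)$ and $t=(X_{k+1,1},0)$. All points of $P$ have height between $-2$ and $21$, and the diameter of $P$ is less than $D^2$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[gray] (-2.5,0)--(13,0) node[right,black]{$x$-axis};
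\filldraw[fill=black!12] (2,0)--(3,3)--(-1,-1)--(3,-1)--cycle;
\draw[dashed] (3,3)--(5,5);
\draw[very thick] (2,0)--(3,0)--(5,5)--(6,4);
\draw[very thick] (4.25,8) node[above]{from $T$}--(6,4)--(13,4.11);
\node[above] at (10,4.1) {to the next module};
\draw[dotted,thick] (0,0)--(2,0);
\fill (0,0) circle (4pt) (2,0) circle (4pt) (3,0) circle (4pt)
      (5,5) circle (4pt) (6,4) circle (4pt);
\node[above left] at (0,0) {$b$};
\node[above left] at (2.1,0) {$H$};
\node[below right] at (3,0) {$E$};
\node[above left] at (5,5) {$F$};
\node[below] at (6,3.9) {$J$};
\end{tikzpicture}
\caption{A module. The wire $JF$ is perpendicular to the back wall of the room and ends almost on its extension (dashed). Only beacons close to the back wall can draw the robot through $JF$ and into the room.}\label{fig:module}
\end{figure}

\begin{lemma}\label{lem:thin}
$P$ is a simple polygon with $O(km)$ vertices, whose coordinates have $O(k\log D)$ bits, and it can be built in polynomial time. There is an absolute constant $c$ with the following property. If a point $y$ on a wire separates $y_1$ from $y_2$ in $K$, then every path in $P$ from $y_1+Q$ to $y_2+Q$ comes within distance $cw$ of $y$.
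\end{lemma}
\begin{proof}
The set $K$ is a plane tree with disjoint quadrilaterals attached to some of its leaves. From the coordinates, any two of its edges are either at distance $\Omega(1)$, or share a vertex and form an angle $\Omega(1)$ there. Away from the vertices of $K$, therefore, $P$ is locally a strip around a wire or a slightly enlarged room. Near a vertex $y$ it is the sum of $Q$ and a cone with apex $y$, which has $O(1)$ edges and is star-shaped about every point of $y+Q$. So $P$ is a regular neighborhood of the contractible set $K$, and the first claim follows.

The same bounds show that two points of $K$ at distance $O(w)$ are joined in $K$ by a path of length $O(w)$. Add $Q$ to the closure of each component of $K\setminus\{y\}$. The resulting closed sets cover $P$, and two of them can intersect only within distance $O(w)$ of $y$. This gives the second claim.
\end{proof}

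A trajectory \emph{visits} $y$ if it comes within distance $cw$ of $y$. It \emph{traverses} a segment $\seg{yy'}$ of a wire if it visits $y$ and later $y'$. Suppose that every path in $K$ from $y_1$ to $y_2$ runs along $\seg{yy'}$ from $y$ to $y'$, and that $|yy'|\ge\kappa$. Applying Lemma~\ref{lem:thin} twice shows that every trajectory from $y_1+Q$ to $y_2+Q$ traverses $\seg{yy'}$. By (T1), a trajectory towards $b$ that traverses $\seg{yy'}$ has $|by'|\le|by|+2cw$, and hence
\begin{equation}\label{eq:monotone}
|by'|^2-|by|^2\le\kappa^2 .
\end{equation}

\subsection*{Gates, filters and pinholes}

The \emph{zone} $Z_i$ consists of the points of $P$ with $x$-coordinate in $[2Di-D,\,2Di+D)$. It contains layer $i$ and its gate. We write $(\xi,\eta)$ for coordinates relative to the origin of a module. A point of $P$ is \emph{parked} in the module if $|\xi|\le4\rho$ and $|\eta|\le\rho$. It is \emph{centered} if $|\xi|,|\eta|\le\rho/4$. A centered point lies in the room and on the inner side of all four of its edges, so it sees the whole room.

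\begin{lemma}\label{lem:gate}
No trajectory towards a beacon in a zone after $Z_i$ traverses $\seg{G_iG_i'}$. In particular, each step of a beacon path advances by at most one zone.
\end{lemma}
\begin{proof}
Write $b=(2Di+x,\eta)$, where $x\ge D$ and $\eta\ge-2$. Then
\[
|bG_i'|^2-|bG_i|^2=2\rho x-\rho^2+20\eta-300\ge 2M-341,
\]
which contradicts~\eqref{eq:monotone}. A step from a zone before $Z_i$ to a zone after $Z_i$ would traverse the gate.
\end{proof}

\begin{lemma}\label{lem:filter}
If $b\in Z_i$ has height at most $\rho$ in absolute value and attracts a point of an earlier zone, then $b$ is parked in a module of layer $i$.
\end{lemma}
\begin{proof}
The spine and the wires $JF$ have height at least $4$. So $b\in y+Q$ for a point $y$ in the room, or on the path $FEH$, of some module of layer $i$. Write $b=(\xi,\eta)$ in this module. The room and the branch lie in the half-plane $\xi-\eta\ge-\rho$, so $\xi\ge-2\rho-2w$. The trajectory traverses the segment from $F^-=F+(\rho,-\rho)$ to $F$. By~\eqref{eq:monotone},
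\[
2\rho(\xi-\eta-2\rho)=|bF|^2-|bF^-|^2\le\kappa^2\le\rho^2 .
\]
Thus $\xi\le\eta+5\rho/2\le4\rho$.
\end{proof}

\begin{lemma}\label{lem:pinhole}
Let $p$ be parked in a module with pinhole $H$, and let $b$ be a beacon in a later zone that attracts $p$. Then the line $pb$ meets the vertical line through $H$ within distance $O(w)$ of $H$.
\end{lemma}
\begin{proof}
The beacon is at least $D/2$ to the right of the module. So from every point of the module, the direction to $b$ has slope $O(1/D)$. After $p$, the segment $\seg{pb}$ stays in the interior of $P$ up to a point $q$ on one of the two room edges at $H$. By (T2), the trajectory begins with $\seg{pq}$. By Lemma~\ref{lem:thin}, it visits $H$. If it does so on $\seg{pq}$, we are done.

Otherwise it visits $H$ after $q$, and (T1) gives $|bH|\le|bq|+cw$. The two room edges leave $H$ in the directions $(1,3)$ and $(1,-1)$, up to $O(\rho)$. All along them, they make an angle less than $75^\circ$ with the direction to $b$. Hence $|bq|\le|bH|-|Hq|/4$, and $|Hq|\le4cw$.
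\end{proof}

The next lemma shows that aiming through the pinhole is also sufficient.

\begin{lemma}\label{lem:passage}
Let $p$ and $b$ be centered in modules of layers $i$ and $i+1$, respectively. If $\seg{pb}$ contains the pinhole of the module of $p$, then every trajectory from $p$ towards $b$ ends at $b$.
\end{lemma}
\begin{proof}
Let $H$ and $H'$ be the pinholes of the modules of $p$ and $b$, and let $\pi$ be the path of wires from $H$ to $H'$. A \emph{side wire} is a wire that is not on $\pi$ but has an endpoint on $\pi$. Let $K'$ be the union of $\pi$, the side wires and the room of $b$. Orient all wires of $K'$ towards $H'$. We claim that every wire of $K'$, directed from $u$ to $u'$ with unit direction $e$, satisfies
\begin{equation}\label{eq:descend}
\ip{b-u'}{e}\ge\kappa .
\end{equation}
The heights of $b$ and $u'$ differ by at most $21$, and there are five kinds of wires.
\begin{itemize}
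\item The spine wires of $\pi$ that end at a point $T$ or $G$ run to the right with slope at most $1/60$ in absolute value. They end at least $9/10$ to the left of $b$. So $\ip{b-u'}{e}\ge1/2$.
\item The wires $HE$, $EF$, $FJ$ and $TJ$ of $K'$ outside the module of $b$ run to the right with slope at most $3$ in absolute value. They end at least $990$ to the left of $b$. Again $\ip{b-u'}{e}\ge1/2$.
\item For the gate, write $b=G_{i+1}'+(x,\eta-10)$ with $x\le1000m+1$. Then $\ip{b-G'_{i+1}}{G'_{i+1}-G_{i+1}}=100-10\eta-\rho x\ge98$.
\item In the module of $b=(\xi,\eta)$, the product $\ip{b-u'}{u'-u}$ equals $22$, $6$ and $2$, up to $O(\rho)$, for the wires $TJ$, $FE$ and $EH'$. For $JF$ it equals $\eta-\xi+\rho\ge\rho/2$.
\item The spine wire that follows the module of $b$, if there is one, is oriented to the left and down, towards $J$. Here $b-J=(-6,-4)$ up to $O(\rho)$.
\end{itemize}
This proves~\eqref{eq:descend}.

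No trajectory stops at a point $y+z\ne b$ with $y\in K'$ and $z\in Q$. If $y$ is in the room of $b$, then the segment from $y+z$ to $b$ lies in $P$, because $b$ sees the whole room. Otherwise we can move $y$ forward along a wire, in direction $e$, keeping $z$ fixed. By~\eqref{eq:descend}, $\ip{b-y-z}{e}\ge\kappa-2w>0$. In both cases (T3) applies.

It remains to show that the trajectory enters $K'+Q$ and stays there. It first moves straight from $p$ to $H$, with slope at most $\rho$ in absolute value. It continues straight, inside the corridor $\seg{HE}+Q$, for a horizontal distance of at least $wM/2>2cw$. It is then too close to $b$ ever to visit $H$ again. So by Lemma~\ref{lem:thin}, it can leave $K'+Q$ only by traversing a side wire backwards, from $u'$ to $u$. But~\eqref{eq:descend} gives $|bu|^2-|bu'|^2\ge|uu'|^2>1$, which contradicts~\eqref{eq:monotone}.
\end{proof}

\subsection*{Adding up the entries}

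For a choice of columns $j_0,\dots,j_{k+1}$, let $S_i=\sum_{l<i}a_{l,j_l}$. Thus $S_0=S_1=0$, the number $S_{k+1}$ is the sum of the entries picked from rows $1,\dots,k$, and $|S_i|<W$. We abbreviate $X_i=X_{i,j_i}$ and $h_i=h_{i,j_i}$, and write $H_i$ for the pinhole of module $(i,j_i)$.

\begin{lemma}\label{lem:complete}
For every choice of columns with $j_0=1$, there is a beacon path with $k$ beacons from $s$ to the point $(X_{k+1},\lambda_{k+1}S_{k+1})$.
\end{lemma}
\begin{proof}
We put $b_i=(X_i+\xi_i,\lambda_iS_i)$, with $\xi_0=\xi_{k+1}=0$. For $i=k,\dots,1$, define $\xi_i$ by
\[
(X_{i+1}+\xi_{i+1})-(X_i+2)=D\,(2-\xi_i).
\]
Since $|X_{i+1}-X_i-2D|\le1000m$, induction gives $|\xi_i|\le(1000m+3)/D\le\rho/4$. So every $b_i$ is centered. For $1\le i\le k$, the line from $b_i$ through $H_i$ reaches the $x$-coordinate of $b_{i+1}$ at height
\[
h_i+D(h_i-\lambda_iS_i)=\lambda_{i+1}(a_{i,j_i}+S_i)=\lambda_{i+1}S_{i+1}.
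\]
The points $b_0$, $H_0$ and $b_1$ all lie on the $x$-axis. So $\seg{b_ib_{i+1}}$ contains $H_i$ for every $i$, and Lemma~\ref{lem:passage} applies to each step.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $b_0,\dots,b_{k+1}$ be a beacon path with $b_i\in Z_i$ for all $i$. Suppose that $b_0$ is parked and has height at most $2\kappa$ in absolute value. Then there is a choice of columns such that every $b_i$ is parked in module $(i,j_i)$, at a height $\lambda_i\theta_i$ with $|\theta_i-S_i|\le1/4$.
\end{lemma}
\begin{proof}
We show by induction that $b_i$ is parked and $|\theta_i-S_i|=O((i+1)\rho W)$. This is at most $1/4$ when $c_0$ is large. For $i=0$ we have $|\theta_0|\le2/D$.

Let $b_i=(X_i+\xi_i,\lambda_i\theta_i)$ be parked, with $|\theta_i|\le W$, and let $b_{i+1}=(x,\eta)$. By Lemma~\ref{lem:pinhole},
\begin{equation}\label{eq:recurrence}
\eta=-\mu\lambda_i\theta_i+(1+\mu)\bigl(h_i+O(w)\bigr),
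\qquad\text{where}\quad \mu=\frac{x-X_i-2}{2-\xi_i}.
\end{equation}
Since $b_{i+1}\in Z_{i+1}$, we have $0<\mu\le2D$. So $|\eta|=O(W|\lambda_{i+1}|)\le\rho$. By Lemma~\ref{lem:filter}, $b_{i+1}$ is parked in some module $(i+1,j_{i+1})$. This improves the estimate for $\mu$ to
\[
\mu=\frac{2D+O(m)}{2+O(\rho)}=D\,(1+O(\rho)).
\]
Dividing~\eqref{eq:recurrence} by $\lambda_{i+1}=-D\lambda_i$ gives
\[
\theta_{i+1}=\frac{\mu}{D}\,\theta_i+\frac{1+\mu}{1+D}\,a_{i,j_i}+O(w/|\lambda_i|)=\theta_i+a_{i,j_i}+O(\rho W).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:reduction}
There is a beacon path from $s$ to $t$ in $P$ with at most $k$ beacons if and only if the \textsc{Row Sum} instance has a solution.
\end{theorem}
\begin{proof}
Given a solution, apply Lemma~\ref{lem:complete} with $j_{k+1}=1$. Conversely, take a path with at most $k$ beacons. It leads from $Z_0$ to $Z_{k+1}$ in at most $k+1$ steps. By Lemma~\ref{lem:gate}, it has exactly $k$ beacons and $b_i\in Z_i$. Since $t$ has height $0$, Lemma~\ref{lem:sound} gives a choice of columns with $|S_{k+1}|\le1/4$. As $S_{k+1}$ is an integer, it is zero.
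\end{proof}

\subsection*{Consequences}

Let $\iar^j(s)$ be the set of points to which $s$ can be routed in $j$ steps. For $j=1$ it has complexity $O(n)$ in a simple polygon~\cite{KKLR}.

\begin{corollary}\label{cor:components}
For all $j\ge2$ and $m\ge1$, there is a simple polygon with $O(jm)$ vertices and a point $s$ in it such that $\iar^j(s)$ has at least $m^j$ connected components.
\end{corollary}
\begin{proof}
Take $k=j-1$, and let row $i$ consist of $0,m^{i-1},\dots,(m-1)m^{i-1}$. The $m^k$ possible sums are distinct integers. For each sum $S$ and each module of layer $k+1$, consider the box given by $|\xi|\le4\rho$ and $|\eta/\lambda_{k+1}-S|\le1/4$. These $m^{k+1}$ closed boxes are pairwise disjoint and far from the other zones. By Lemmas~\ref{lem:gate} and~\ref{lem:sound}, they cover $\iar^j(s)\cap Z_{k+1}$. By Lemma~\ref{lem:complete}, each of them meets this set.
\end{proof}

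ETH states that, for some $\delta>0$, 3-SAT on $r$ variables cannot be solved in time $O(2^{\delta r})$. By the sparsification lemma~\cite{IPZ}, it implies the same for formulas with $O(r)$ clauses. The textbook reduction then gives a $\delta_0>0$ such that \textsc{Subset Sum} on $r$ numbers of $O(r)$ bits cannot be solved in time $O(2^{\delta_0r})$.

\begin{theorem}\label{thm:eth}
Assume ETH, and let $g$ be any function. Even in simple polygons, there is no algorithm that
\begin{enumerate}
\item[(a)] decides in time $g(k)L^{o(k)}$ whether $k$ beacons suffice,
\item[(b)] finds a $(1+\eps)$-approximate minimum beacon path in time $g(\eps)L^{o(1/\eps)}$, or
\item[(c)] finds a minimum beacon path in time $\Phi^{o(1)}L^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use a standard grouping argument, as in~\cite{PW}. Fix a constant $k$, and split the $r$ numbers of a \textsc{Subset Sum} instance into $k$ groups of nearly equal size. Let row $i$ list the subset sums of group $i$, repeating entries as needed, and subtract the target from the first row. Then $m=2^{\lceil r/k\rceil}$ and $\log D=O(r)$. By Lemma~\ref{lem:thin}, the coordinates of $P$ have $O(kr)$ bits. So $L\le2^{r/k}(kr)^{O(1)}$ and $\Phi\le2^{O(kr)}$.

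For a large enough constant $k$, an algorithm as in (a) would solve \textsc{Subset Sum} in time $O(2^{\delta_0r})$, by Theorem~\ref{thm:reduction}. An algorithm as in (b), run with $\eps=1/(k+1)$, decides whether $k$ beacons suffice, and so gives (a). For (c), first choose $k$ so that the factor $L^{O(1)}$ is $O(2^{\delta_0r/2})$. For this $k$, the factor $\Phi^{o(1)}$ is $2^{o(r)}$.
\end{proof}

In the polygon above, one extra beacon can free the robot from all later constraints. To obtain a large additive gap, we must force it back into the rooms at regular intervals.

\begin{theorem}\label{thm:additive}
For every fixed $\eps>0$, it is NP-hard to approximate the minimum number of beacons on a path in a simple $n$-gon within an additive error of $n^{1-\eps}$.
\end{theorem}
\begin{proof}
We chain $r$ copies of the construction. Replace $M$ by $rM$, and build layers $0,\dots,r(k+1)$, where layer $i$ has the pinhole heights of layer $i\bmod(k+1)$. Put $t$ at the origin of the first module of the last layer. Call layer $i$ a \emph{checkpoint} if $i$ is a positive multiple of $k+1$. For each checkpoint, insert into the spine, just before $G_i$, the four vertices
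\[
(-4000,4),\quad(-4000,\kappa),\quad(-2000,-1),\quad(-2000,-\kappa),
\]
given relative to $(2Di,0)$. This creates one wire that runs vertically down and one that runs vertically up.

Lemmas~\ref{lem:thin}, \ref{lem:gate} and~\ref{lem:pinhole} hold as before, with $O(rkm)$ vertices. Lemma~\ref{lem:passage} holds provided that a beacon in a checkpoint layer has height $0$. In that case the vertical wires satisfy~\eqref{eq:descend} with equality, and the other new wires satisfy the first estimate in its proof. So if the \textsc{Row Sum} instance has a solution, Lemma~\ref{lem:complete}, applied to each copy, gives a path with $r(k+1)$ steps.

Now suppose that it has no solution. Let $i_0$ and $i_1=i_0+k+1$ be checkpoints, with $i_1$ not the last layer. We claim that no beacon path has consecutive points in the zones $Z_{i_0-1},Z_{i_0},\dots,Z_{i_1+1}$. Suppose that one does, and let $b$ be its point in $Z_i$, for $i\in\{i_0,i_1\}$. By Lemma~\ref{lem:gate}, $b$ does not lie in the corridor before $G_i$, since the next step could not then reach $Z_{i+1}$. So the step into $b$ traverses both vertical wires. Let $\eta$ be the height of $b$. Applying~\eqref{eq:monotone} to the last stretch of length $\kappa$ of each of these wires gives
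\[
\kappa(2\eta-3\kappa)\le\kappa^2\qquad\text{and}\qquad\kappa(-2\eta-3\kappa)\le\kappa^2 ,
\]
so $|\eta|\le2\kappa$. Since $b$ is not before $G_i$, the proof of Lemma~\ref{lem:filter} applies to it, and $b$ is parked. Lemma~\ref{lem:sound} therefore applies to the copy between the two checkpoints. It gives a choice of columns with $|S_{k+1}|\le1/4+2\kappa/|\lambda_{k+1}|<1$, that is, a solution. This proves the claim.

Every step advances by at most one zone. By the claim, a path therefore needs at least $i_1-i_0+3$ steps from its first arrival in $Z_{i_0-1}$ to its first arrival in $Z_{i_1+1}$. These stretches are disjoint for the second, fourth, sixth, \dots\ copy. So every path from $s$ to $t$ has at least $r(k+1)+(r-2)/2$ steps. Since $n=O(rkm)$, a value of $r$ polynomial in $km$ makes $(r-2)/2>n^{1-\eps}$.
\end{proof}

Theorems~\ref{thm:algorithm}, \ref{thm:reduction} and~\ref{thm:eth} together give our main result.

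\begin{theorem}\label{thm:main}
Deciding whether two given points of a polygon are joined by a beacon path with at most $k$ beacons is NP-complete, even if the polygon is simple. The problem can be solved in time $\min\{\Phi,n^{O(k)}\}\cdot L^{O(1)}$, even if the polygon has holes. Unless ETH fails, neither can $\Phi$ be replaced by $\Phi^{o(1)}$, nor $n^{O(k)}$ by $n^{o(k)}$.
\end{theorem}

\end{document}
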